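\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\cont}{{\mathfrak c}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Baire Sets and Realcompactness in Normal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in ZFC a paracompact Hausdorff space which is not perfectly normal although all its Borel sets are Baire sets. This settles a problem of Kat\v{e}tov from 1951, for which examples were known under additional axioms. The same method shows that a perfect image of a hereditarily normal realcompact space need not be realcompact, and it yields a Ma\v{r}\'{\i}k Dowker space in ZFC.
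\end{abstract}

\section{Introduction}

A topological space carries two natural $\sigma$-algebras: the Borel sets, generated by the closed sets, and the Baire sets, generated by the continuous real functions. For compact spaces a classical theorem of Halmos (\cite[\S 51, Theorem~D]{Ha50}) tells us when they agree:

\begin{theorem}\label{thm:halmos}
For a compact Hausdorff space $X$ the following conditions are equivalent:
\begin{description}
\item[(BB)] Every Borel subset of $X$ is a Baire set.
\item[(PN)] $X$ is perfectly normal, i.e.\ $X$ is normal and every closed set is a $G_\delta$-set.
\end{description}
\end{theorem}

Condition (BB) means that all bounded Borel functions can be reached from the continuous ones by repeatedly taking bounded pointwise limits of sequences. Under (BB) a finite Borel measure is therefore determined by the integrals of the bounded continuous functions, and there is no need to distinguish Baire from Borel measures. The implication (PN) $\Rightarrow$ (BB) holds for every space. Extensions of the converse to certain classes of non-compact spaces are due to Ross and Stromberg \cite{RS65} and Comfort \cite{Co70}.

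Kat\v{e}tov \cite{Ka51} asked whether there is a normal Hausdorff space which satisfies (BB) but not (PN); see \cite{Ba88} for this formulation. In \cite{Ba88} Balogh constructed several such spaces, each under set-theoretic assumptions beyond ZFC. His later $Q$-set spaces \cite{Ba91,Ba98} exist in ZFC, but all their subsets are $G_\delta$-sets. To our knowledge it has remained open whether Kat\v{e}tov's question can be decided in ZFC. We show in Theorem~\ref{thm:main} that it can: there is a \emph{paracompact} topology on the Cantor set, finer than the usual one, which satisfies (BB) and has a countable closed set that is not a $G_\delta$-set. In this space every Borel function is of Baire class two, and class one is impossible in any example, see Proposition~\ref{prop:class2}.

Our main tool, Theorem~\ref{thm:approx}, also applies to the problem of preserving realcompactness under perfect maps, which was studied by Frol\'{\i}k \cite{Fr63}, Isiwata \cite{Is67} and Dykes \cite{Dy69}. By \cite{Fr63,Dy69} a perfect image of a realcompact space is realcompact if it is normal and countably paracompact or, more generally, a weak cb space. Some assumption is needed, see e.g.\ \cite{My81}. Since normal spaces need not be weak cb (\cite{HJ76}), these results leave the question whether normality alone suffices. This is closely tied to the question whether normal almost realcompact spaces are realcompact; see \cite{SS01} for background. We know of no earlier counterexample to either statement, even under additional axioms. Theorem~\ref{thm:perfect} refutes both in ZFC by means of a finite-to-one map between hereditarily normal spaces. The domain of this map is a Dowker space on which every Baire measure has a regular Borel extension. Adamski had asked for such a space, and Aldaz \cite{Al97} obtained one under the axiom $P(\cont)$.

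Several ingredients of our constructions have predecessors. Building a topology on $\cont$ points from $2^\cont$ separation tasks, and controlling it by $\Delta$-systems, is Balogh's idea \cite{Ba91,Ba96,Ba98}. Shelah \cite{Sh00}, starting from a measurable cardinal, used the members of an independent family to separate the sets of a $\sigma$-ideal. Refinements of a metric topology whose closed sets differ little from the original ones appear in \cite{JKR76}, and Dowker spaces arranged in countably many levels in \cite{JKR76,dC76}. Our closed set which is not a $G_\delta$-set plays the role of the rationals in the Michael line \cite{Mi63}. What allows us to combine these devices in ZFC is the $\sigma$-ideal of Definition~\ref{def:small}.

Section~\ref{sec:notation} fixes the terminology. In Section~\ref{sec:main} we prove Theorem~\ref{thm:approx} and solve Kat\v{e}tov's problem. Section~\ref{sec:appl} treats perfect images and extensions of Baire measures. Two standard combinatorial facts are deferred to the appendix.

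\section{Notation}\label{sec:notation}

We work in ZFC, and normal spaces are understood to be Hausdorff. Topological facts used without reference can be found in \cite{En89}.

\begin{enumerate}
\item $\N=\{0,1,2,\dots\}$, and $\cont$ is the cardinality of $\R$.

\item A \emph{zero set} is a set $\{f=0\}$ with $f$ real and continuous. The Baire $\sigma$-algebra is generated by the zero sets. In a normal space the zero sets are exactly the closed $G_\delta$-sets.

\item $\K:=\{0,1\}^\N$ is the Cantor group with coordinatewise addition modulo $2$. We put
$$Q_n:=\{x\in\K\mid x_i=0 \mbox{ for all } i\geq n\},\qquad Q:=\bigcup_{n\in\N}Q_n .$$

\item A \emph{cylinder} of length $k$ is the set of all $x\in\K$ with prescribed coordinates $x_0,\dots,x_{k-1}$. The usual topology of $\K$, generated by the cylinders, is denoted by $\Ecal$. For subsets of $\K$, the word \emph{meagre}, the closure $\overline{A}$ and the boundary $\partial A$ always refer to $\Ecal$. Recall that $\partial E$ is meagre for $E\in\Ecal$.

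\item Suppose that a filter $\Fcal_x$ on $\K$ is given for each $x\in\K$. Its members need not contain $x$. The \emph{topology induced by} $(\Fcal_x)_{x\in\K}$ consists of all $U\subset\K$ such that $U\in\Fcal_x$ for every $x\in U$. Once such a topology has been fixed, the words open, closed and clopen refer to it.

\item A map is \emph{perfect} if it is a closed continuous surjection with compact fibres. A \emph{Dowker space} is a normal space which is not countably paracompact.

\item A Tychonoff space is \emph{realcompact} if every $\{0,1\}$-valued Baire probability measure on it is a point mass. By \cite{He50} this agrees with the usual definition.
\end{enumerate}

\section{Theorem~\ref{thm:halmos} without compactness}\label{sec:main}

Let us first see where compactness enters Theorem~\ref{thm:halmos}. Any Baire set $F$ satisfies $F=f^{-1}(f(F))$ for some continuous $f:X\to\R^\N$. If $F$ is compact, then $f(F)$ is closed, so $F$ is a zero set. In general $f(F)$ may well look like the subset $Q$ of $\K$, which by Baire's theorem is not a $G_\delta$-set. We will thus refine $\Ecal$ so that $Q$ becomes closed. The difficulty is to add enough open sets to obtain normality, but few enough that all of them are Baire sets and that the category argument survives. To this end we replace the meagre sets by a larger $\sigma$-ideal.

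\subsection{Small sets and approximation by $\Ecal$}\label{sec:small}

Let $\Lambda$ and $V$ be sets with $|\Lambda|\leq2^\cont$ and $|V|\leq\cont$, and let $\ast\in V$ be a distinguished element. A \emph{condition} is a function $s$ from a countable, possibly finite or empty, subset of $\Lambda$ to $V$. By Proposition~\ref{prop:indep} we may fix maps $p_\xi:\K\to V$, $\xi\in\Lambda$, and $\ell:\K\to\N$, all constant on the cosets of $Q$, such that the sets
$$[s]:=\{x\in\K\mid p_\xi(x)=s(\xi)\mbox{ for all }\xi\in\dom s\},\qquad L_n:=\{\ell=n\}$$
have the following property:
\begin{equation}\label{eq:indep}
B\cap L_n\cap[s]\mbox{ is non-meagre for all cylinders $B$, all $n$ and all conditions $s$.}
\end{equation}
The map $\ell$ will only matter in Section~\ref{sec:appl}. For countable $R\subset\Lambda$ let $\ast_R$ be the condition with domain $R$ and constant value $\ast$.

\begin{definition}\label{def:small}
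A set $S\subset\K$ is \emph{thin} if every condition $s$ has an extension to a condition $t$ such that $S\cap[t]$ is meagre. It is \emph{small} if $S\cap[\ast_R]$ is thin for some countable $R\subset\Lambda$. We write $A\subset^\ast A'$ if $A\setminus A'$ is small.
\end{definition}

\begin{lemma}\label{lem:ideal}
The small sets form a $\sigma$-ideal which is invariant under translations by $Q$. It contains all thin sets, all meagre sets, and the sets $\{p_\xi\neq\ast\}$, $\xi\in\Lambda$. It contains no set $B\cap L_n$ where $B$ is a cylinder.
\end{lemma}

\begin{proof}
Subsets of thin (small) sets are thin (small). Let $S_n$, $n\in\N$, be thin and let $s$ be a condition. Choose conditions $s\subset t_0\subset t_1\subset\dots$ such that $S_n\cap[t_n]$ is meagre. Then $t:=\bigcup_nt_n$ is a condition and $[t]\cap\bigcup_nS_n$ is meagre. Hence the thin sets form a $\sigma$-ideal. If the $S_n$ are small, as witnessed by $R_n$, it follows that $\bigcup_nR_n$ witnesses that $\bigcup_nS_n$ is small. Translation invariance holds because each $[s]$ is invariant under $Q$.

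Clearly meagre sets are thin, and thin sets are small. For $\{p_\xi\neq\ast\}$ take $R=\{\xi\}$. Finally, by \eqref{eq:indep} the set $B\cap L_n\cap[\ast_R]\cap[t]$ is non-meagre for every condition $t$ extending $\ast_R$, so $B\cap L_n\cap[\ast_R]$ is never thin.
\end{proof}

Now suppose that for each $\xi\in\Lambda$ we are given a set $\Gamma_\xi\subset\K$ with small complement. For $x\in\K$ and $v\in V$ let
$$N_\xi(x,v):=\begin{cases}\{p_\xi=v\}\cup\Gamma_\xi&\mbox{if }x\in\Gamma_\xi,\\ \{p_\xi=v\}&\mbox{otherwise.}\end{cases}$$

\begin{definition}\label{def:adm}
A set $U\subset\K$ is \emph{admissible at} $x\in\K$ if there are a cylinder $B\ni x$, a meagre set $M$ and a finite condition $s$ such that
$$\Big(B\cap\bigcap_{\xi\in\dom s}N_\xi(x,s(\xi))\Big)\setminus M\subset U .$$
\end{definition}

A set which is admissible at one point may be small. The situation changes when it is admissible at many points.

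\begin{theorem}\label{thm:approx}
Let $A,U\subset\K$, and suppose that $U$ is admissible at every point of $A$. Then there is $E\in\Ecal$ such that $A\subset^\ast E\subset^\ast U$.
\end{theorem}

\begin{proof}
For $x\in A$ choose $B_x$, $M_x$ and $s_x$ as in Definition~\ref{def:adm}. For a cylinder $B$ put $A_B:=\{x\in A\mid B_x=B\}\subset B$, and let $E$ be the union of those $B$ for which $A_B$ is not small. There are only countably many cylinders. So $A\subset^\ast E$, and it remains to show that $B\subset^\ast U$ whenever $A_B$ is not small.

Fix such a $B$. We choose points $x_\alpha\in A_B$, $\alpha<\omega_1$, recursively so that
\begin{equation}\label{eq:choice}
x_\alpha\in\Gamma_\xi\quad\mbox{for all }\xi\in\bigcup_{\beta<\alpha}\dom s_{x_\beta}.
\end{equation}
This is possible since at each step only countably many small sets have to be avoided. By the $\Delta$-system lemma (Theorem~\ref{thm:delta}) there are an uncountable $I\subset\omega_1$ and a finite $R\subset\Lambda$ such that $\dom s_{x_\alpha}\cap\dom s_{x_\beta}=R$ for all distinct $\alpha,\beta\in I$. Let $\Gamma:=\bigcap_{\xi\in R}\Gamma_\xi$, with $\Gamma=\K$ if $R=\emptyset$. After removing the least element of $I$, \eqref{eq:choice} gives $x_\alpha\in\Gamma$ for all $\alpha\in I$.

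For $\alpha\in I$ let $t_\alpha$ be the restriction of $s_{x_\alpha}$ to $\dom s_{x_\alpha}\setminus R$. The set $N_\xi(x_\alpha,s_{x_\alpha}(\xi))$ contains $\Gamma$ if $\xi\in R$, and it contains $[t_\alpha]$ if $\xi\in\dom t_\alpha$. Therefore $S:=(B\cap\Gamma)\setminus U$ satisfies
$$S\cap[t_\alpha]\subset M_{x_\alpha},\qquad\alpha\in I.$$
Let $s$ be any condition. Its domain is countable and the sets $\dom t_\alpha$, $\alpha\in I$, are pairwise disjoint, so one of them misses $\dom s$. For this $\alpha$ the condition $t:=s\cup t_\alpha$ extends $s$, and $S\cap[t]$ is meagre. Thus $S$ is thin, and $B\setminus U\subset S\cup(\K\setminus\Gamma)$ is small.
\end{proof}

\subsection{A paracompact space with (BB) but not (PN)}\label{sec:katetov}

\begin{theorem}\label{thm:main}
There is a topology $\tau\supset\Ecal$ on $\K$ such that $X=(\K,\tau)$ has the following properties.
\begin{enumerate}
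\item Every open cover of $X$ is refined by a partition into open sets. In particular $X$ is a paracompact Hausdorff space, and hence normal.
\item $Q$ is closed in $X$, but it is not a $G_\delta$-set.
\item Every Borel subset of $X$ is a Baire set.
\end{enumerate}
\end{theorem}

We apply Section~\ref{sec:small} with the disjoint unions $V:=\K\sqcup\N\sqcup\{\ast\}$ and $\Lambda:=\Lambda_1\sqcup\Lambda_2$. Here $\Lambda_1$ is the set of all families $\xi=(U_i)_{i\in\K}$ of subsets of $\K\setminus Q$, for which we put $S_\xi:=\bigcup_iU_i$. The set $\Lambda_2$ consists of all subsets $\xi$ of $\K\setminus Q$, for which we put $S_\xi:=\xi$. Note that $|\Lambda|=2^\cont$. The maps $p_\xi$, and with them the small sets, are now fixed. We call $\xi$ \emph{active} if $S_\xi$ is small.

For active $\xi=(U_i)_{i\in\K}\in\Lambda_1$ we define $c_\xi:\K\to V$ as follows. Let $c_\xi(x):=p_\xi(x)$ if $x\notin S_\xi$, and also if $p_\xi(x)\in\K$ and $x\in U_{p_\xi(x)}$. In the remaining case let $c_\xi(x)$ be any $i\in\K$ with $x\in U_i$. Thus
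\begin{equation}\label{eq:c}
c_\xi(x)\in\K\quad\mbox{and}\quad x\in U_{c_\xi(x)}\qquad\mbox{for all }x\in S_\xi .
\end{equation}
For active $\xi\in\Lambda_2$ and $k\in\N$ let
$$F_{\xi,k}:=\{x\in S_\xi\mid p_\xi(x)\notin\{k,k+1,\dots\}\}.$$
These sets increase with $k$, and their union is $S_\xi$.

For $x\in Q$ let $\Fcal_x$ be the filter generated by the cylinders containing $x$ and the complements of the small subsets of $\K\setminus Q$. For $x\notin Q$ let $\Fcal_x$ be generated by
\begin{itemize}
\item the cylinders containing $x$ and the set $\K\setminus Q$,
\item the sets $\{p_\xi=c_\xi(x)\}$ for active $\xi\in\Lambda_1$,
\item the sets $\K\setminus F_{\xi,k}$ for active $\xi\in\Lambda_2$ and $k\in\N$.
\end{itemize}
Let $\tau$ be the induced topology. Clearly $\tau\supset\Ecal$, and $Q$ is closed.

\begin{lemma}\label{lem:open}
Let $U\in\tau$. Then $U\triangle E$ is small for some $E\in\Ecal$. If $Q\subset U$, then $\K\setminus U$ is small.
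\end{lemma}

\begin{proof}
Put $\Gamma_\xi:=\{p_\xi=\ast\}\setminus S_\xi$ for active $\xi\in\Lambda_1$, $\Gamma_\xi:=\K\setminus S_\xi$ for active $\xi\in\Lambda_2$, and $\Gamma_\xi:=\K$ for all other $\xi$. These sets have small complements. Let $x\notin Q$. If $\xi\in\Lambda_1$ is active, then $x\in\Gamma_\xi$ implies $c_\xi(x)=\ast$, so in any case
$$\{p_\xi=c_\xi(x)\}=N_\xi(x,c_\xi(x)).$$
If $\xi\in\Lambda_2$ is active, then $\K\setminus F_{\xi,k}\supset N_\xi(x,k)$. Since the $F_{\xi,k}$ increase with $k$, a finite intersection of generators of $\Fcal_x$ can be written so that each $\xi$ occurs at most once. As $Q$ is meagre, every member of $\Fcal_x$ is therefore admissible at $x$. Theorem~\ref{thm:approx} with $A=U\setminus Q$ now gives the first assertion.

If $Q\subset U$, then each $q\in Q$ lies in a cylinder $B_q\subset^\ast U$. The union of these countably many cylinders is a dense member of $\Ecal$, so its complement is meagre. Hence $\K\setminus U$ is small.
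\end{proof}

\begin{lemma}\label{lem:smallsets}
Let $S\subset\K\setminus Q$ be small.
\begin{enumerate}
\item $S$ is an increasing union of a sequence of closed discrete sets.
\item If $S$ is closed, then $S\subset W$ for some small clopen set $W\subset\K\setminus Q$.
\item If $S=\bigcup_{i\in\K}U_i$ with all $U_i$ open, then there are pairwise disjoint open sets $C_i\subset U_i$ with union $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $\xi:=S\in\Lambda_2$. The set $\K\setminus F_{\xi,k}$ belongs to $\Fcal_x$ for every $x\in\K$. Hence every subset of $F_{\xi,k}$ is closed.

\smallskip\noindent
(ii): Let $\xi\in\Lambda_1$ be the family with $U_i=S$ for all $i$, and put
$$W:=(S\cup\{p_\xi\neq\ast\})\setminus Q=\{c_\xi\neq\ast\}\setminus Q.$$
This set is small. For $x\in W$ it contains $\{p_\xi=c_\xi(x)\}\setminus Q\in\Fcal_x$, so $W$ is open. Now let $x\notin W$. If $x\in Q$, then $\K\setminus W\in\Fcal_x$ by definition. If $x\notin Q$, then $c_\xi(x)=\ast$, and $\K\setminus S\in\Fcal_x$ because $S$ is closed. So $\K\setminus W\supset\{p_\xi=\ast\}\setminus S$ again belongs to $\Fcal_x$. Thus $W$ is closed.

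\smallskip\noindent
(iii): The index $\xi:=(U_i)_{i\in\K}$ is active. By \eqref{eq:c} the sets $C_i:=S\cap\{c_\xi=i\}$, $i\in\K$, are pairwise disjoint, cover $S$, and satisfy $C_i\subset U_i$. For $x\in C_i$ the set $U_i\cap\{p_\xi=i\}$ belongs to $\Fcal_x$, and it is contained in $C_i$ by the definition of $c_\xi$. Hence $C_i$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i): Given an open cover, choose for each $x\in\K$ a member $U_x$ containing $x$. Enumerate $Q=\{q_n\mid n\in\N\}$. By the definition of $\Fcal_{q_n}$ there is a cylinder $B_n\ni q_n$ such that the closed set $B_n\setminus U_{q_n}$ is small and misses $Q$. By Lemma~\ref{lem:smallsets}(ii) it lies in a clopen set $W_n\subset\K\setminus Q$. Then $D_n:=B_n\setminus W_n$ is clopen and $q_n\in D_n\subset U_{q_n}$.

The closed set $\K\setminus\bigcup_nD_n$ misses $Q$, and it is small by Lemma~\ref{lem:open}. So it lies in a small clopen set $W\subset\K\setminus Q$. Lemma~\ref{lem:smallsets}(iii), applied to $(U_x\cap W)_{x\in\K}$, gives an open partition of $W$. Together with the clopen sets $D_n\setminus(W\cup\bigcup_{m<n}D_m)$, $n\in\N$, it forms an open partition of $X$ refining the cover.

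\smallskip\noindent
(ii): By Lemma~\ref{lem:open} every $G_\delta$-set containing $Q$ has small complement. But $\K\setminus Q$ is not small, since $Q$ is small and $\K$ is not.

\smallskip\noindent
(iii): Let $F\subset\K\setminus Q$ be small and closed, and choose $W\supset F$ as in Lemma~\ref{lem:smallsets}(ii). By Lemma~\ref{lem:smallsets}(i) the set $\K\setminus F=(\K\setminus W)\cup(W\setminus F)$ is an $F_\sigma$-set. As $X$ is normal, $F$ is a zero set. Finite sets are zero sets as well, since $\tau\supset\Ecal$. Using Lemma~\ref{lem:smallsets}(i) once more, we obtain:
\begin{equation}\label{eq:zero}
\begin{array}{c}
\mbox{every small set is an increasing union}\\
\mbox{of a sequence of closed discrete zero sets.}
\end{array}
\end{equation}
In particular small sets are Baire sets. So are the members of $\Ecal$. By Lemma~\ref{lem:open} all open sets, and hence all Borel sets, are Baire sets.
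\end{proof}

If the indicator function of a set $F$ is a pointwise limit of continuous functions $f_n$, then $F=\bigcap_m\bigcup_{n\geq m}\{f_n>1/2\}$ is a $G_\delta$-set. Thus in a normal space without (PN), one passage to the limit never produces all Borel functions. In our space two do.

\begin{proposition}\label{prop:class2}
For every Borel function $f:X\to\R$ there are continuous functions $f_{k,m}$ on $X$ such that $f=\lim_k\lim_mf_{k,m}$ pointwise.
\end{proposition}

\begin{proof}
The sets which differ from a member of $\Ecal$ by a small set form a $\sigma$-algebra, because meagre sets are small. By Lemma~\ref{lem:open} it contains the Borel sets of $X$. For rational $t$ choose $E_t\in\Ecal$ such that $\{f<t\}\triangle E_t$ is small, and let $S$ be the union of these small sets and of the sets $\partial E_t$. On $\K\setminus S$ each set $\{f<t\}$, $t$ rational, is relatively $\Ecal$-clopen, so the restriction of $f$ to $\K\setminus S$ is $\Ecal$-continuous. As $S$ is small, each cylinder $B$ contains a point $x_B\notin S$. Let $g_k$ be equal to $f(x_B)$ on each cylinder $B$ of length $k$. Then $g_k$ is continuous and $g_k\to f$ on $\K\setminus S$.

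By \eqref{eq:zero}, $S$ is an increasing union of closed discrete sets $F_k=\{u_k=0\}$ with $u_k\geq0$ continuous. By Tietze's theorem there are continuous $h_k$ which agree with $f$ on $F_k$. Put $f_{k,m}:=g_k+e^{-mu_k}(h_k-g_k)$. Then $\lim_mf_{k,m}$ equals $f$ on $F_k$ and $g_k$ elsewhere, and these functions converge to $f$ everywhere.
\end{proof}

\section{Further applications of Theorem~\ref{thm:approx}}\label{sec:appl}

\subsection{Perfect images of normal realcompact spaces}

A Tychonoff space is \emph{almost realcompact} if every ultrafilter of open sets whose closures have the countable intersection property converges. Frol\'{\i}k \cite{Fr63} proved that every Tychonoff perfect image of a realcompact space is almost realcompact. This gives the last sentence of the next theorem.

\begin{theorem}\label{thm:perfect}
There are a hereditarily normal realcompact space $Z$ of cardinality $\cont$ and a perfect map $\pi:Z\to Y$ with finite fibres such that $Y$ is not realcompact. In particular, $Y$ is a hereditarily normal, almost realcompact space which is not realcompact.
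\end{theorem}

The space $Z$ will again be $\K$ with a topology finer than $\Ecal$. On the level $L_n$ the map $\pi$ will forget the first $n$ coordinates, and this will force a zero-one law on $Y$.

We apply Section~\ref{sec:small} afresh. Let $V$ consist of $\ast$ and all finite unions of cylinders, including the empty set. Let $\Lambda$ be the set of all triples $\xi=(H,H',E)$ where $H,H'\subset\K$ are disjoint and $E\in\Ecal$. From now on $p_\xi$, $\ell$ and the small sets refer to these data. Call $\xi$ \emph{active} if $H\setminus E$ and $H'\cap E$ are small. For active $\xi$ define $d_\xi,c_\xi:\K\to\{0,1\}$ by
$$d_\xi(x):=\begin{cases}1_E(x)&\mbox{if }p_\xi(x)=\ast,\\ 1_C(x)&\mbox{if }p_\xi(x)=C\neq\ast,\end{cases}
\qquad
c_\xi(x):=\begin{cases}1&\mbox{if }x\in H,\\ 0&\mbox{if }x\in H',\\ d_\xi(x)&\mbox{otherwise.}\end{cases}$$
For $x\in\K$ let $\Fcal_x$ be generated by the cylinders containing $x$, the complements of the meagre sets, the set $\{\ell\leq\ell(x)\}$, and the sets
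$$T_{\xi,q}(x):=\{y\in\K\mid d_\xi(y+q)=c_\xi(x+q)\},\qquad\xi\mbox{ active},\ q\in Q.$$
Let $Z$ be $\K$ with the induced topology. This topology contains $\Ecal$ and the sets $\{\ell\leq n\}$, and all meagre sets are closed. For $r\in Q$ we have $T_{\xi,q}(x+r)=T_{\xi,q+r}(x)+r$, and hence $\Fcal_{x+r}=\{N+r\mid N\in\Fcal_x\}$. So the translations by elements of $Q$ are homeomorphisms of $Z$.

\begin{lemma}\label{lem:levels}
For every closed $F\subset Z$ and $n\in\N$ there is $E_n(F)\in\Ecal$ such that
$$F\cap L_n\subset^\ast E_n(F)\qquad\mbox{and}\qquad E_n(F)\cap\{\ell\geq n\}\subset^\ast F.$$
\end{lemma}

\begin{proof}
For active $\xi=(H,H',E)$ let
$$\Gamma_\xi:=\{p_\xi=\ast\}\setminus\Big(\big((H\setminus E)\cup(H'\cap E)\cup\partial E\big)+Q\Big),$$
and let $\Gamma_\xi:=\K$ for all other $\xi$. These sets have small complements by Lemma~\ref{lem:ideal}. For active $\xi$, $y\in\Gamma_\xi$ and $q\in Q$ we have
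\begin{equation}\label{eq:typical}
c_\xi(y+q)=d_\xi(y+q)=1_E(y+q)\quad\mbox{and}\quad y+q\notin\partial E .
\end{equation}

Fix $x\in\K$, an active $\xi$ and a finite set $P\subset Q$. Choose a finite union of cylinders $C$ with $1_C(x+q)=c_\xi(x+q)$ for all $q\in P$. Then choose a cylinder $B\ni x$ such that $1_C$ is constant on each $B+q$, $q\in P$. If $x\in\Gamma_\xi$, then by \eqref{eq:typical} we may also require that $1_E$ is constant on each of these sets. For $y\in B\cap\{p_\xi=C\}$ and $q\in P$ we have $p_\xi(y+q)=C$, and so $d_\xi(y+q)=1_C(x+q)=c_\xi(x+q)$. If $x\in\Gamma_\xi$ and $y\in B\cap\Gamma_\xi$, then \eqref{eq:typical} gives $d_\xi(y+q)=1_E(x+q)=c_\xi(x+q)$. Thus
$$B\cap N_\xi(x,C)\subset\bigcap_{q\in P}T_{\xi,q}(x).$$
Grouping the generators of $\Fcal_x$ according to $\xi$, we conclude that every member of $\Fcal_x$ contains a set $N\cap\{\ell\leq\ell(x)\}$ where $N$ is admissible at $x$.

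Now let $A:=\{\ell\geq n\}\setminus F$ and $U:=\K\setminus(F\cap L_n)$. For $x\in A$ we have $\K\setminus F\in\Fcal_x$ and $L_n\subset\{\ell\leq\ell(x)\}$, so $U$ is admissible at $x$. Theorem~\ref{thm:approx} gives $O\in\Ecal$ with $A\subset^\ast O\subset^\ast U$. Since $\partial O$ is small, $E_n(F):=\K\setminus\overline O$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:hn}
$Z$ is hereditarily normal and realcompact.
\end{lemma}

\begin{proof}
For hereditary normality it suffices to show that, for any closed sets $F$ and $F'$, the sets $H:=F\setminus F'$ and $H':=F'\setminus F$ have disjoint open neighbourhoods. Consider the following members of $\Ecal$:
$$D_n:=E_n(F)\setminus\overline{E_n(F')},\qquad D_n':=E_n(F')\setminus\overline{E_n(F)}.$$
By Lemma~\ref{lem:levels} we have $H\cap L_n\subset^\ast D_n$ and $H'\cap L_n\subset^\ast D_n'$. Suppose that $D_n\cap D_k'$ contains a cylinder $B$. By symmetry we may assume that $n\leq k$. Then
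$$B\cap L_k\subset^\ast F\cap L_k\subset^\ast E_k(F),$$
while $B\cap E_k(F)=\emptyset$. So $B\cap L_k$ is small, contrary to Lemma~\ref{lem:ideal}. Hence $E:=\bigcup_nD_n$ misses $\bigcup_kD_k'$, and $\xi:=(H,H',E)$ is active.

The disjoint sets $U:=\{c_\xi=1\}\setminus F'$ and $U':=\{c_\xi=0\}\setminus F$ contain $H$ and $H'$, respectively. For $x\in U$ both $\K\setminus F'$ and $T_{\xi,0}(x)=\{d_\xi=1\}$ belong to $\Fcal_x$, and their intersection lies in $U$. So $U$ is open. The same argument applies to $U'$.

Finally, a $\{0,1\}$-valued Baire probability measure on $Z$ gives mass one to exactly one cylinder of each length. These cylinders decrease to a singleton, which then has mass one.
\end{proof}

Call $x,y\in Z$ equivalent if $y\in x+Q_{\ell(x)}$. This is an equivalence relation, because $\ell$ is constant on the cosets of $Q$. Let $Y$ be the quotient space and $\pi:Z\to Y$ the quotient map. A subset of $Z$ is \emph{saturated} if it is a union of equivalence classes.

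\begin{lemma}\label{lem:quotient}
The map $\pi$ is perfect with finite fibres, and $Y$ is hereditarily normal.
\end{lemma}

\begin{proof}
The class of $x$ has $2^{\ell(x)}$ elements. For $q\in Q$ let $|q|:=\min\{n\mid q\in Q_n\}$. If $F\subset Z$ is closed, then
$$\pi^{-1}(\pi(F))=\bigcup_{q\in Q}\big((F\cap\{\ell\geq|q|\})+q\big).$$
Each term of this union is closed, and the open set $\{\ell\leq n\}$ meets only the terms with $q\in Q_n$. So the union is locally finite and hence closed. Thus $\pi$ is a closed map. Closed continuous surjections preserve hereditary normality.
\end{proof}

\begin{lemma}\label{lem:measure}
There is a $\{0,1\}$-valued Baire probability measure $\mu$ on $Y$ such that, for every meagre saturated $H\subset Z$, the set $\pi(H)$ is contained in a Baire set of measure zero.
\end{lemma}

\begin{proof}
Let $F\subset Z$ be closed, saturated and not small. By Lemma~\ref{lem:levels} some $E_n(F)$ contains a cylinder $B$, say of length $k$. For $m\geq\max\{n,k\}$ we have $B\cap L_m\subset^\ast F$. The set $F\cap L_m$ is invariant under $Q_m$, and the translates of $B\cap L_m$ by $Q_m$ cover $L_m$. Hence $L_m\subset^\ast F$ for all large $m$. Since no $L_m$ is small, it follows that of two disjoint closed saturated sets at least one is small.

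Let $f:Y\to[0,1]$ be continuous, $g:=f\circ\pi$, and
$$a:=\sup\{t\in\R\mid\{g\leq t\}\mbox{ is small}\}\in[0,1].$$
Then $\{g<a\}$ is small. For $t>a$ the set $\{g\leq(a+t)/2\}$ is not small, so $\{g\geq t\}$ is small by the previous paragraph. Thus $g=a$ outside a small set. Consequently, for every zero set $C\subset Y$, and therefore for every Baire set $C$, exactly one of $\pi^{-1}(C)$ and its complement is small. Put $\mu(C):=0$ in the first case and $\mu(C):=1$ in the second. By Lemma~\ref{lem:ideal}, $\mu$ is a probability measure.

Let $H$ be meagre and saturated. Then $\xi:=(H,\emptyset,\emptyset)$ is active. The set $W:=\{c_\xi=1\}$ satisfies $H\subset W\subset H\cup\{p_\xi\neq\ast\}$, so it is small. It is open, since $T_{\xi,0}(x)=\{d_\xi=1\}\subset W$ for $x\in W$. The sets $\pi(H)$ and $\pi(Z\setminus W)$ are closed and disjoint. So there is a continuous $f:Y\to[0,1]$ which equals $1$ on the former and $0$ on the latter. Then $\{f>0\}$ contains $\pi(H)$, and its preimage lies in $W$.
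\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
The fibres of $\pi$ are meagre and saturated. Hence the measure $\mu$ of Lemma~\ref{lem:measure} is not a point mass, and $Y$ is not realcompact. The other assertions are Lemmas~\ref{lem:hn} and~\ref{lem:quotient}.
\end{proof}

Hereditary normality cannot be strengthened to (PN) in Theorem~\ref{thm:perfect}. Indeed, $Y$ would then be perfectly normal, hence countably paracompact, and \cite{Dy69} would apply. Nor can the size of the fibres be bounded, as the following elementary argument shows.

\begin{proposition}
Let $f:S\to T$ be a perfect map whose fibres have at most $k$ points, where $k\in\N$. If $S$ is normal and realcompact, then $T$ is realcompact.
\end{proposition}

\begin{proof}
Recall that $S$ is realcompact if and only if each point of $\beta S\setminus S$ lies in a $G_\delta$-subset of $\beta S$ which misses $S$. Let $\beta f:\beta S\to\beta T$ be the extension of $f$. Suppose that $k+1$ distinct points have the same image $y$. Choose pairwise disjoint closed neighbourhoods of these points, and let $H_0,\dots,H_k$ be their traces on $S$. Then $y$ lies in the $\beta T$-closure of each of the closed sets $f(H_i)\subset T$. As $T$ is normal, this implies $\bigcap_if(H_i)\neq\emptyset$, which is impossible. So $\beta f$ has finite fibres.

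The fibre of any $y\in\beta T\setminus T$ misses $S$. Being finite, it lies in a $G_\delta$-set $G\subset\beta S$ which misses $S$. The set $\beta f(\beta S\setminus G)$ is $\sigma$-compact, so its complement is a $G_\delta$-set which contains $y$ and misses $T$.
\end{proof}

\subsection{Borel extensions of Baire measures}

A Tychonoff space is called \emph{Ma\v{r}\'{\i}k} if every finite Baire measure on it extends to a Borel measure which is inner regular with respect to the closed sets. Ma\v{r}\'{\i}k \cite{Ma57} proved that normal countably paracompact spaces have this property. The converse for normal spaces fails under $P(\cont)$ by \cite{Al97}, and we now show that it fails in ZFC. The extension problem for the Dowker spaces of Rudin and of Kojman and Shelah is studied in \cite{KM11}. A normal space in ZFC with a Baire measure that has no Borel extension at all was recently found by Carvalho and Rodrigues \cite{CR26}, answering a question of Fremlin. Part~(ii) below adds that such a space can be hereditarily normal and a perfect image of a normal Ma\v{r}\'{\i}k space.

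\begin{theorem}\label{thm:marik}
Let $Z$, $Y$ and $\mu$ be as above.
\begin{enumerate}
\item $Z$ is a Ma\v{r}\'{\i}k Dowker space.
\item $\mu$ has no extension to a Borel measure on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every finite Borel measure on $(\K,\Ecal)$ is carried by a meagre $F_\sigma$-set. Indeed, there is a countable dense set of points which are not atoms, and by outer regularity it lies in a $G_\delta$-set of measure zero.

\smallskip\noindent
(i): Let $F\subset\{\ell\leq k\}$ be closed. For each $n$ and $m>\max\{n,k\}$ the set $E_n(F)\cap L_m$ is small by Lemma~\ref{lem:levels}, so $E_n(F)=\emptyset$. Hence $F$ is small. Therefore no closed sets $F_k\subset\{\ell\leq k\}$, $k\in\N$, cover $Z$. In a normal countably paracompact space every countable open cover has such a closed shrinking (\cite{Do51}). So $Z$ is a Dowker space.

Let $\lambda$ be a finite Baire measure on $Z$. The Borel sets of $(\K,\Ecal)$ are Baire sets of $Z$, so $\lambda$ is carried by a meagre Baire set $M$. For any $A\subset Z$ the sets $M\cap A$ and $M\setminus A$ are disjoint and closed. By Urysohn's lemma $M\cap A$ is the intersection of $M$ with a zero set, and hence it is a Baire set. Thus $A\mapsto\lambda(M\cap A)$ is a measure on all subsets of $Z$ which extends $\lambda$. It is inner regular because $M\cap A$ is closed.

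\smallskip\noindent
(ii): For $y\in Y$ let $\rho(y)$ be the unique $x\in\pi^{-1}(y)$ whose first $\ell(x)$ coordinates vanish. For each $i\in\N$ the set $\{y\mid\rho(y)_i=1\}$ is open, since its preimage under $\pi$ is $\{x\mid\ell(x)\leq i,\ x_i=1\}$. So $\rho:Y\to(\K,\Ecal)$ is Borel measurable. Suppose that $\nu$ is a Borel extension of $\mu$. Then $\nu(\rho^{-1}(M))=1$ for some meagre $F_\sigma$-set $M$ of $(\K,\Ecal)$. But $H:=M+Q$ is meagre and saturated, and $\rho^{-1}(M)\subset\pi(H)$. This contradicts Lemma~\ref{lem:measure}.
\end{proof}

\begin{appendix}

\section{The independent maps of Section~\ref{sec:small}}

The next proposition combines the classical construction of countably independent families (see \cite{EK65}) with Bernstein's construction.

\begin{proposition}\label{prop:indep}
Let $|\Lambda|\leq2^\cont$, $|V|\leq\cont$ and $\ast\in V$. There are maps $p_\xi:\K\to V$, $\xi\in\Lambda$, and $\ell:\K\to\N$ which are constant on the cosets of $Q$ and satisfy \eqref{eq:indep}.
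\end{proposition}

\begin{proof}
Choose distinct sets $A_\xi\subset\R$, $\xi\in\Lambda$. Let $D$ be the set of all triples $(J,\varphi,n)$ where $J\subset\R$ is countable, $\varphi$ is a function from a countable family of subsets of $J$ to $V$, and $n\in\N$. Since $\cont^{\aleph_0}=\cont$, we have $|D|=\cont$.

List all pairs $(P,d)$, where $P$ is an uncountable compact subset of $(\K,\Ecal)$ and $d\in D$, as $(P_\alpha,d_\alpha)$, $\alpha<\cont$. Each $P_\alpha$ has $\cont$ points and $Q$ is countable. So we can recursively choose $x_\alpha\in P_\alpha\setminus\bigcup_{\beta<\alpha}(x_\beta+Q)$. Define $\theta:\K\to D$ by $\theta:=d_\alpha$ on $x_\alpha+Q$ and $\theta:=d_0$ elsewhere. If $\theta(x)=(J,\varphi,n)$, put $\ell(x):=n$ and
$$p_\xi(x):=\begin{cases}\varphi(A_\xi\cap J)&\mbox{if }A_\xi\cap J\in\dom\varphi,\\ \ast&\mbox{otherwise.}\end{cases}$$
These maps are constant on the cosets of $Q$.

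Let $s$ be a condition and $n\in\N$. Choose a countable $J\subset\R$ such that the sets $A_\xi\cap J$, $\xi\in\dom s$, are distinct, and define $\varphi(A_\xi\cap J):=s(\xi)$ for these $\xi$. For $d:=(J,\varphi,n)$ we have $\theta^{-1}(d)\subset L_n\cap[s]$. If $B$ is a cylinder and $M$ is meagre, then $B\setminus M$ contains an uncountable compact set, and hence meets $\theta^{-1}(d)$. So $B\cap L_n\cap[s]\not\subset M$.
\end{proof}

\section{The $\Delta$-system lemma}

\begin{theorem}[{see e.g.\ \cite[Theorem~II.1.5]{Ku80}}]\label{thm:delta}
For any finite sets $R_\alpha$, $\alpha<\omega_1$, there are an uncountable $I\subset\omega_1$ and a finite set $R$ such that $R_\alpha\cap R_\beta=R$ for all distinct $\alpha,\beta\in I$.
\end{theorem}

The sets $R_\alpha$ need not be distinct: if one set occurs uncountably often, it serves as $R$.

\end{appendix}

\begin{thebibliography}{99}

\bibitem{Al97} J.~M. Aldaz, Borel extensions of Baire measures, \emph{Fund. Math.} 154 (1997), 275--293.

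\bibitem{Ba88} Z.~T. Balogh, On two problems concerning Baire sets in normal spaces, \emph{Proc. Amer. Math. Soc.} 103 (1988), 939--945.

\bibitem{Ba91} Z.~T. Balogh, There is a $Q$-set space in ZFC, \emph{Proc. Amer. Math. Soc.} 113 (1991), 557--561.

\bibitem{Ba96} Z.~T. Balogh, A small Dowker space in ZFC, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2555--2560.

\bibitem{Ba98} Z.~T. Balogh, There is a paracompact $Q$-set space in ZFC, \emph{Proc. Amer. Math. Soc.} 126 (1998), 1827--1833.

\bibitem{CR26} R.~R. Carvalho and V.~de~O. Rodrigues, A Dowker $P$-space of cardinality $\aleph_2$ in ZFC, arXiv:2612.09821 (2026).

\bibitem{dC76} P. de Caux, A collectionwise normal weakly $\theta$-refinable Dowker space which is neither irreducible nor realcompact, \emph{Topology Proc.} 1 (1976), 67--77.

\bibitem{Co70} W.~W. Comfort, Closed Baire sets are (sometimes) zero-sets, \emph{Proc. Amer. Math. Soc.} 25 (1970), 870--875.

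\bibitem{Do51} C.~H. Dowker, On countably paracompact spaces, \emph{Canad. J. Math.} 3 (1951), 219--224.

\bibitem{Dy69} N. Dykes, Mappings and realcompact spaces, \emph{Pacific J. Math.} 31 (1969), 347--358.

\bibitem{En89} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{EK65} R. Engelking and M. Kar{\l}owicz, Some theorems of set theory and their topological consequences, \emph{Fund. Math.} 57 (1965), 275--285.

\bibitem{Fr63} Z. Frol\'{\i}k, A generalization of realcompact spaces, \emph{Czechoslovak Math. J.} 13 (1963), 127--138.

\bibitem{Ha50} P.~R. Halmos, \emph{Measure Theory}, Van Nostrand, New York, 1950.

\bibitem{HJ76} K. Hardy and I. Juh\'asz, Normality and the weak cb property, \emph{Pacific J. Math.} 64 (1976), 167--172.

\bibitem{He50} E. Hewitt, Linear functionals on spaces of continuous functions, \emph{Fund. Math.} 37 (1950), 161--189.

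\bibitem{Is67} T. Isiwata, Mappings and spaces, \emph{Pacific J. Math.} 20 (1967), 455--480.

\bibitem{JKR76} I. Juh\'asz, K. Kunen and M.~E. Rudin, Two more hereditarily separable non-Lindel\"of spaces, \emph{Canad. J. Math.} 28 (1976), 998--1005.

\bibitem{Ka51} M. Kat\v{e}tov, Measures in fully normal spaces, \emph{Fund. Math.} 38 (1951), 73--84.

\bibitem{KM11} M. Kojman and H. Michalewski, Borel extensions of Baire measures in ZFC, \emph{Fund. Math.} 211 (2011), 197--223.

\bibitem{Ku80} K. Kunen, \emph{Set Theory}, North-Holland, Amsterdam, 1980.

\bibitem{Ma57} J. Ma\v{r}\'{\i}k, The Baire and Borel measure, \emph{Czechoslovak Math. J.} 7 (1957), 248--253.

\bibitem{Mi63} E. Michael, The product of a normal space and a metric space need not be normal, \emph{Bull. Amer. Math. Soc.} 69 (1963), 375--376.

\bibitem{My81} A. Mysior, A union of realcompact spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} 29 (1981), 169--172.

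\bibitem{RS65} K.~A. Ross and K. Stromberg, Baire sets and Baire measures, \emph{Ark. Mat.} 6 (1965), 151--160.

\bibitem{SS01} J.~J. Schommer and M.~A. Swardson, Almost$^\ast$ realcompactness, \emph{Comment. Math. Univ. Carolin.} 42 (2001), 385--394.

\bibitem{Sh00} S. Shelah, A space with only Borel subsets, arXiv:math/0009047 (2000).

\end{thebibliography}

\end{document}
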